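\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Harm}{\operatorname{Harm}}
\newcommand{\rk}{\operatorname{rk}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Bounds on Sperner families with few differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family $\cF$ of subsets of an $n$-set is an $s$-difference Sperner family if the numbers $|A\setminus B|$, for distinct $A,B\in\cF$, are nonzero and take at most $s$ values. Frankl conjectured in 1985 that such a family has at most $\binom ns$ members. We prove this for $n\geq100s^3$, whatever the $s$ values are, and show that only uniform families can attain the bound. We obtain the same bound when the differences are counted modulo a prime, for $n$ above a threshold depending on $s$ alone. One step in the proofs resembles a method that Nozaki and Suda \cite{NS} and Xu, Xu and Yu \cite{XXY} used for spherical designs with few angles.
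\end{abstract}
\maketitle

\section{Introduction}

\subsection{Sperner families with few differences}
Let $\cF$ be a family of subsets of $[n]:=\{1,\ldots,n\}$, and put
\[
D(\cF):=\{|A\setminus B|: A,B\in\cF,\ A\neq B\}.
\]
The family is a Sperner family precisely when $0\notin D(\cF)$. If also $|D(\cF)|\leq s$, we call it an \emph{$s$-difference Sperner family}. It is \emph{uniform} if all its members have the same size.

\begin{problem}
Given $n$ and $s$, how large can an $s$-difference Sperner family on $[n]$ be?
\end{problem}

In a uniform family, differences and intersections determine each other. The theorem of Ray-Chaudhuri and Wilson \cite{RW} then gives $|\cF|\leq\binom ns$ for $n\geq 2s$, and the family of all $s$-subsets attains this bound. Frankl \cite{Frankl} conjectured that uniformity is not needed.

\begin{conjecture}[Frankl]\label{conj}
For $n\geq2s-1$, every $s$-difference Sperner family on $[n]$ has at most $\binom ns$ members.
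\end{conjecture}

For $n\leq2s+1$ this is Sperner's theorem, which also explains the restriction $n\geq 2s-1$.

\subsection{The modular problem}
Let $p$ be a prime and $L\subset\{1,\ldots,p-1\}$. A family is \emph{$p$-modular $L$-differencing} if every element of $D(\cF)$ is congruent modulo $p$ to an element of $L$. Such a family is a Sperner family, but $D(\cF)$ may be much larger than $L$. The $s$-subsets of $[n]$ give an example with $L=\{1,\ldots,s\}$ for each $p>s$.

\subsection{Related work}
Frankl \cite{Frankl} proved $|\cF|\leq\sum_{i=0}^s\binom ni$ in both problems, where $s=|L|$ in the modular one. Liu and Liu \cite{LL} improved this to
\begin{equation}\label{LLbound}
|\cF|\leq\sum_{i=0}^{s}\binom{n-1}{i}=\binom ns+\binom n{s-2}+\binom n{s-4}+\cdots,
\end{equation}
which gives Conjecture \ref{conj} for $s=1$. Xu and Yip \cite{XY} treated prime power moduli. Nagy and Patk\'os \cite{NP} studied a weaker condition, in which only the smaller of $|A\setminus B|$ and $|B\setminus A|$ is restricted. Gao, Liu and Xu \cite{GLX} proved stability theorems for families with bounded differences.

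The right-hand side of (\ref{LLbound}) is also the size of the standard binary code with $s$ Hamming distances; see \cite{Barg,DGLOZ,DHY}. That code is far from being a Sperner family. To our knowledge, (\ref{LLbound}) is the best published bound that applies to all sets of differences, even when $n$ is large compared with $s$.

\subsection{Our contributions}
We remove all the lower order terms from (\ref{LLbound}) when $n$ is large in terms of $s$. The differences, and the sizes of the sets, are allowed to depend on $n$.

\subsubsection{The general case}

\begin{theorem}\label{main}
Let $s\geq2$ and $n\geq100s^3$. Every $s$-difference Sperner family $\cF$ on $[n]$ satisfies $|\cF|\leq\binom ns$. If $\cF$ is not uniform, then
\[
|\cF|\leq\binom ns-\frac{n}{3s^2}.
\]
\end{theorem}

In this range the maximum is therefore exactly $\binom ns$, and the extremal families are those of the Ray-Chaudhuri--Wilson theorem.

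One step in the proof resembles the method of \cite{NS} and \cite[Section 3]{XXY}. There the annihilator polynomial of a spherical set is expanded in harmonics, and the resulting identity is tested against one harmonic space. Orthogonality removes most terms and leaves an inclusion of subspaces, which lowers the absolute bound. We apply a similar step to two layers of $\cF$, that is, to the members of two different sizes. The annihilator polynomial of the pairs between them has degree at most $s-1$, so the inclusion occurs one degree below the top. Passing to degree $s$ multiplies the saving by about $n/s$, and we show that this outweighs everything the other layers contribute.

\subsubsection{The modular case}

\begin{theorem}\label{modular}
For each $s\geq2$ there is an integer $n_0(s)$ with the following property. If $n\geq n_0(s)$, $p$ is any prime, $|L|=s$, and $\cF$ is a $p$-modular $L$-differencing family on $[n]$, then $|\cF|\leq\binom ns$. Equality requires all members of $\cF$ to have the same size modulo $p$.
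\end{theorem}

\subsubsection{The case $s=2$}
Here the argument is short and needs no threshold.

\begin{theorem}\label{two}
For $n\geq3$, a $2$-difference Sperner family on $[n]$ has at most $\binom n2$ members.
\end{theorem}

\begin{remark}
We do not prove Conjecture \ref{conj} for every $n$. For $s\geq3$, the range $2s+2\leq n<100s^3$ is left open. The constant $100$ has not been optimized.
\end{remark}

Table \ref{tab} collects the bounds.

\begin{table}[ht]
\caption{Upper bounds for Sperner families with $s$ differences}\label{tab}
\begin{tabular}{l|l|l}
Differences & Range & Bound\\ \hline
ordinary or modular & all $n$ & $\sum_{i\leq s}\binom{n-1}{i}$ \cite{LL}\\ \hline
ordinary & $n\geq100s^3$ & $\binom ns$, sharp (Theorem \ref{main})\\ \hline
modular & $n\geq n_0(s)$ & $\binom ns$, sharp (Theorem \ref{modular})\\ \hline
ordinary, $s=2$ & $n\geq3$ & $\binom n2$, sharp (Theorem \ref{two})
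\end{tabular}
\end{table}

\subsection{Organization}
Section \ref{prelim} attaches spaces of harmonic polynomials to a layer and estimates their dimensions. Section \ref{secmain} compares different layers and proves Theorem \ref{main}. Theorems \ref{modular} and \ref{two} are proved in Sections \ref{secmod} and \ref{sectwo}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Throughout, $s\geq2$ and $n\geq2s$. The field $\F$ is $\R$ in the ordinary problem and the algebraic closure of $\F_p$ in the modular one. In the latter case $p>s$, so $s!\neq0$ in $\F$. In both problems $\cF$ denotes a family whose differences, read in $\F$, lie in a set $L\subset\F\setminus\{0\}$ of size $s$. Its annihilator polynomial is
\[
F(z):=\prod_{l\in L}(l-z).
\]
Thus $F(|A\setminus B|)=0$ for distinct $A,B\in\cF$, while $F(0)\neq0$.

We identify a set with its characteristic vector and write $x_S:=\prod_{i\in S}x_i$. Let $E_m$ be the span of the $x_S$ with $|S|=m$, and put $P_m:=E_0\oplus\cdots\oplus E_m$. We use the bilinear form $\langle\cdot,\cdot\rangle$ for which the monomials $x_S$ are orthonormal. Put $\partial_i:=\partial/\partial x_i$, $\partial:=\sum_i\partial_i$, and
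\[
\Harm_m:=\{q\in E_m:\partial q=0\}.
\]
The spaces $E_m(I)$, $P_m(I)$ and $\Harm_m(I)$ are defined in the same way using only the variables indexed by $I$. A product of harmonic polynomials in disjoint sets of variables is harmonic.

\begin{definition}
Let $\cG$ be a family of subsets of $[n]$.
\begin{enumerate}[{\rm(i)}]
\item For a space $Q$ of polynomials, $\rk_\cG Q$ is the dimension of its restriction to $\cG$. We put $d_m(\cG):=\rk_\cG P_m$ and $t_m(\cG):=\rk_\cG\Harm_m$.
\item For $u:\cG\to\F$, put
\[
\hat u_m:=\sum_{|S|=m}\Big(\sum_{A\in\cG,\ A\supset S}u(A)\Big)x_S.
\]
\item Put $N_m(\cG):=\{u:\hat u_j=0\text{ for all }j<m\}$, and
\[
C_m(\cG):=\{\hat u_m:u\in N_m(\cG)\},\qquad c_m(\cG):=\dim C_m(\cG).
\]
\item A nonempty family is a \emph{layer} if the sizes of its members are equal in $\F$. The layers of $\cF$ are the maximal layers that it contains.
\end{enumerate}
\end{definition}

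For $q\in E_m$ we have
\begin{equation}\label{pairing}
\langle q,\hat u_m\rangle=\sum_{A\in\cG}u(A)q(A).
\end{equation}
Hence $N_m(\cG)$ has codimension $d_{m-1}(\cG)$, and $c_m(\cG)=d_m(\cG)-d_{m-1}(\cG)$, with $d_{-1}:=0$.

\subsection{Leading sets}
Order the $m$-sets by declaring $S<T$ when the largest element of $S\triangle T$ lies in $T$. The \emph{leading set} of a nonzero $q\in E_m$ is the largest $S$ such that $x_S$ occurs in $q$. The nonzero elements of a $d$-dimensional subspace have exactly $d$ leading sets. Moreover,
\begin{equation}\label{lead}
\text{if $q$ has leading set $S$ and $i\in S$, then $\partial_iq$ has leading set $S\setminus\{i\}$.}
\end{equation}

A set $\{b_1<\cdots<b_m\}$ is a \emph{ballot set} if $b_i\geq2i$ for all $i$. For $m\leq n/2$ there are $\binom nm-\binom n{m-1}$ ballot $m$-sets. The next lemma is standard; see \cite{HR} for the role of ballot sets in uniform families.

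\begin{lemma}\label{ballot}
For $m\leq s$, the leading sets of $\Harm_m$ are exactly the ballot $m$-sets. The space $\Harm_m$ is spanned by products $\prod_{i=1}^m(x_{b_i}-x_{a_i})$ in $2m$ distinct variables.
\end{lemma}

\begin{proof}
The matrix of $\partial:E_m\to E_{m-1}$ is the inclusion matrix of $(m-1)$-sets in $m$-sets. For $m\leq n/2$ it has rank $\binom n{m-1}$ in characteristic $0$ and in characteristic $p>m$ \cite{Wilson}. So $\dim\Harm_m=\binom nm-\binom n{m-1}$. Given a ballot set $S=\{b_1<\cdots<b_m\}$, we can choose distinct $a_i<b_i$ outside $S$. The corresponding product is harmonic and has leading set $S$. By counting, these products form a basis.
\end{proof}

In particular $q(\mathbf 1-x)=(-1)^mq(x)$ for $q\in\Harm_m$. So $t_m$, like $d_m$, is unchanged when every member of a family is replaced by its complement.

We use the Kruskal--Katona theorem in the form due to Lov\'asz \cite[Exercise 13.31]{Lovasz}: a family of $\binom ys$ sets of size $s$, with $y\geq s$ real, has a shadow of size at least $\binom y{s-1}$. Linear algebraic versions, close to the following lemma, appear in \cite{Keevash}.

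\begin{lemma}\label{KK}
Let $C\subset E_{s-1}$ and $C'\subset E_s$ be subspaces with $\partial_iC'\subset C$ for all $i$. If $\dim C\leq\alpha\binom n{s-1}$, then
\[
\dim C'\leq\alpha^{1/(s-1)}\,\frac ns\,\dim C.
\]
\end{lemma}

\begin{proof}
We may assume $C'\neq0$ and write $\dim C'=\binom ys$ with $y\geq s$. By (\ref{lead}), the shadow of the leading sets of $C'$ consists of leading sets of $C$. Hence $\binom y{s-1}\leq\dim C$, which gives $((y-s+2)/n)^{s-1}\leq\alpha$. Now use $\binom ys=\frac{y-s+1}{s}\binom y{s-1}$.
\end{proof}

\subsection{The spaces attached to a layer}
For a layer $\cG$ and $m\leq s$, put
\[
e_m(\cG):=\dim\Harm_m-c_m(\cG),\qquad\gamma:=\frac{n-3s}{s}.
\]

\begin{lemma}\label{layer}
Let $\cG\subset\cF$ be a layer.
\begin{enumerate}[{\rm(i)}]
\item For $m\leq s$ we have $C_m(\cG)\subset\Harm_m$ and $\partial_iC_m(\cG)\subset C_{m-1}(\cG)$.
\item For $m\leq s-1$ we have $e_{m+1}(\cG)\geq\gamma\,e_m(\cG)$.
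\item $|\cG|=\sum_{m=0}^sc_m(\cG)=\binom ns-\sum_{m=0}^se_m(\cG)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $k\in\F$ be the common size and let $u\in N_m(\cG)$. Then $\partial\hat u_m=(k-m+1)\hat u_{m-1}=0$. The function $v:=x_iu$ lies in $N_{m-1}(\cG)$, and $\hat v_{m-1}=\partial_i\hat u_m$ because $\hat u_{m-1}=0$.

(ii) By (i) and Lemma \ref{ballot}, $e_m(\cG)$ counts the ballot $m$-sets that are not leading sets of $C_m(\cG)$. Let $S$ be one of them, and let $j\notin S$ satisfy $2s\leq j\leq n$. Then $S\cup\{j\}$ is a ballot set. By (i) and (\ref{lead}) it is not a leading set of $C_{m+1}(\cG)$. There are at least $n-3s$ choices of $j$, and each $(m+1)$-set arises at most $s$ times.

(iii) For $B\in\cG$, the function $A\mapsto F(|B\setminus A|)$ is given by an element of $P_s$. On $\cG$ it is nonzero only at $B$. So $d_s(\cG)=|\cG|$. The second equality follows from $\sum_{m\leq s}\dim\Harm_m=\binom ns$.
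\end{proof}

Part (iii) recovers the known bound $\binom ns$ for a single layer \cite{RW,FW,ABS}.

\section{Proof of Theorem \ref{main}}\label{secmain}

The first lemma is the counterpart of the inclusions in \cite[Lemma 3.3]{NS} and \cite[Lemma 3.1]{XXY}. The three lemmas of this section hold in both problems unless stated otherwise.

\begin{lemma}\label{key}
Let $\cG$ be a layer, let $m\leq s$, and let $\cH$ be a family. Suppose that for each $B\in\cH$ the numbers $|A\cap B|$, $A\in\cG$, take at most $m$ values in $\F$. Then every polynomial in $C_m(\cG)$ vanishes on $\cH$. Consequently
\[
e_m(\cG)\geq t_m(\cH)\qquad\text{and}\qquad C_m(\cG)\perp C_m(\cH).
\]
\end{lemma}

\begin{proof}
Fix $B\in\cH$, and let $g$ be a monic polynomial of degree $m$ that vanishes at these values. Expand $g(z)=\sum_{j\leq m}g_j\binom zj$, so that $g_m=m!$. For $u\in N_m(\cG)$,
\[
0=\sum_{A\in\cG}u(A)\,g(|A\cap B|)=\sum_{j=0}^mg_j\,\hat u_j(B)=m!\,\hat u_m(B).
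\]
Thus $C_m(\cG)$ lies in the kernel of the restriction of $\Harm_m$ to $\cH$, which gives the inequality. The orthogonality follows from (\ref{pairing}).
\end{proof}

The next lemma shows that $m=s-1$ is always admissible between two layers of $\cF$.

\begin{lemma}\label{drop}
Let $\cG$ be a layer of $\cF$ with common size $k\in\F$. Let $B\in\cF\setminus\cG$, and put $\delta:=k-|B|\in\F$. Then the numbers $|A\cap B|$, $A\in\cG$, take at most
\[
\min\{|L\cap(L+\delta)|,\ |B|,\ n-|B|\}
\]
values in $\F$, and $1\leq|L\cap(L+\delta)|\leq s-1$. The family $\cF$ has at most $s(s-1)+1$ layers, and at most $\binom s2+1$ layers if $\F=\R$.
\end{lemma}

\begin{proof}
For $A\in\cG$ we have $|A\setminus B|-|B\setminus A|=\delta$ in $\F$, so $|A\setminus B|\in L\cap(L+\delta)$. Also $|A\cap B|=k-|A\setminus B|$. Since $\cF$ is a Sperner family, $0\leq|A\cap B|\leq|B|-1$ and $1\leq|A\setminus B|\leq n-|B|$. This proves the first assertion.

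We have $\delta\neq0$, and this forces $L+\delta\neq L$. Over $\R$ this is clear. In the modular case $L+\delta=L$ would give $L=\F_p$, whereas $0\notin L$. Finally, $\delta$ is a nonzero element of $L-L$. This bounds the number of layers; over $\R$ we take for $\cG$ the layer with the largest sets, so that $\delta>0$.
\end{proof}

To use Lemma \ref{key} we need a lower bound for $t_m$. The following lemma says that harmonic polynomials of degree exactly $m$ already account for a definite proportion of $d_m$.

\begin{lemma}\label{rank}
Let $1\leq m\leq s$ and $n\geq100m^3$. Let $\cH$ be a family with $m\leq|B|\leq n-m$ for all $B\in\cH$.
\begin{enumerate}[{\rm(i)}]
\item If $\F=\R$ and $\cH$ is uniform, then $d_m(\cH)\leq2(m+1)\,t_m(\cH)$.
\item In general $d_m(\cH)\leq K_m\,t_m(\cH)$, where $K_m$ depends only on $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $B$ small if $|B|<48m^2$, large if $n-|B|<48m^2$, and medium otherwise. The function $d_m$ is subadditive and $t_m$ is monotone. By complementation it is therefore enough to treat the cases where all members are small or all are medium. Write $t:=t_m(\cH)$. In (i) we have $d_m(\cH)=\rk_\cH E_m$, because on sets of size $k\geq m$,
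\[
\binom{k-|S|}{m-|S|}x_S=\sum_{T\supset S,\ |T|=m}x_T\qquad(|S|\leq m).
\]

\emph{Small sets.} Put $d:=\rk_\cH E_m$. Fix a nonsingular $d\times d$ submatrix of the matrix $(x_S(B))$, with rows $B\in\cH$ and columns $|S|=m$. Choose an $m$-set $R=\{b_1,\ldots,b_m\}$ uniformly at random, and delete the rows and columns that meet $R$. The expected number of deletions is at most $(48m^3+m^2)d/n<d/2$. So for some $R$ the remaining matrix has rank at least $d/2$. For a remaining column $S=\{a_1,\ldots,a_m\}$, the harmonic polynomial $\prod_i(x_{a_i}-x_{b_i})$ agrees with $x_S$ on all remaining rows. Hence $d\leq2t$, which proves (i) in this case.

For (ii), let $\sigma$ be the number of $m$-sets contained in some member of $\cH$. Every monomial in $P_m$ that is not identically zero on $\cH$ divides $x_S$ for one of these sets $S$. So $d_m(\cH)\leq2^m\sigma$. Each of the $\sigma$ nonzero columns of $(x_S(B))$ has a nonzero entry in one of $d$ rows forming a basis of the row space. So $\sigma\leq\binom{48m^2}{m}d$, and (ii) follows.

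\emph{Medium sets.} Let $Q:=E_m$ in (i) and $Q:=P_m$ in (ii), so that $d:=d_m(\cH)=\rk_\cH Q$. We may assume $d>0$. Fix a nonsingular $d\times d$ submatrix of $(x_S(B))$ whose columns are monomials in $Q$. Form $I\subset[n]$ by including each element independently with probability $1/(4m)$, and put $J:=[n]\setminus I$. Delete the columns that meet $I$, and the rows $B$ for which $|I\cap B|<2m$ or $|I\setminus B|<2m$.

A column is deleted with probability at most $1/4$. Both $|I\cap B|$ and $|I\setminus B|$ are binomial variables with mean at least $12m$. By Chebyshev's inequality each is less than $2m$ with probability at most $12m/(10m)^2\leq0.12$. So we can choose $I$ such that the remaining rows $\cH'$ satisfy
\begin{equation}\label{half}
\rk_{\cH'}Q(J)\geq d/2.
\end{equation}

Fix an $m$-set $R=\{b_1,\ldots,b_m\}\subset I$, and let $0\leq j\leq m$. Each $B\in\cH'$ contains at least $m$ elements of $I\setminus R$ and misses at least $m$ of them. So some product of $m-j$ differences in $\Harm_{m-j}(I\setminus R)$ is nonzero at $B$. As $\F$ is infinite, there is one polynomial $w_j\in\Harm_{m-j}(I\setminus R)$ that vanishes nowhere on $\cH'$. Since $w_j\Harm_j(J\cup R)\subset\Harm_m$, we obtain
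\begin{equation}\label{each}
\rk_{\cH'}\Harm_j(J\cup R)\leq t\qquad(0\leq j\leq m).
\end{equation}

For (i), let $U$ be the adjoint of $\partial$ on polynomials in the variables of $J$, so that $Ux_S=\sum_{i\in J\setminus S}x_{S\cup\{i\}}$. Over $\R$ we have $E_j(J)=\Harm_j(J)\oplus UE_{j-1}(J)$. By induction,
\[
E_m(J)=\sum_{j=0}^mU^{m-j}\Harm_j(J).
\]
For $q\in E_j(J)$,
\[
(U^{m-j}q)(B)=(m-j)!\binom{|B\cap J|-j}{m-j}q(B),
\]
and the factor in front of $q(B)$ does not depend on $q$. By (\ref{each}), each of the $m+1$ summands has rank at most $t$ on $\cH'$. Now (\ref{half}) gives $d\leq2(m+1)t$.

For (ii), write a monomial of $P_m(J)$ as $\prod_i\big((x_{a_i}-x_{b_i})+x_{b_i}\big)$ and expand. This gives
\[
P_m(J)\subset\sum_{T\subset R}\ \sum_{j=0}^mx_T\Harm_j(J\cup R).
\]
By (\ref{half}) and (\ref{each}), $d\leq2^{m+1}(m+1)t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $\F=\R$, and $L$ is a set of $s$ positive integers containing $D(\cF)$. If $\cF$ is uniform, Lemma \ref{layer}(iii) applies. Otherwise let $\cG_0,\ldots,\cG_r$ be the layers of $\cF$, with set sizes $k_0,\ldots,k_r$, where $1\leq r\leq\binom s2$. Number them so that $c_{s-1}(\cG_0)$ is the largest of the $c_{s-1}(\cG_i)$, and put $e:=e_{s-1}(\cG_0)$. Note that $\gamma\geq r$. By Lemma \ref{layer},
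\begin{equation}\label{G0}
|\cG_0|\leq\binom ns-(\gamma+1)e,
\end{equation}
and
\[
|\cG_i|=d_{s-2}(\cG_i)+c_{s-1}(\cG_i)+c_s(\cG_i).
\]
We bound the sum over $i\geq1$ of each of these three terms by a multiple of $e$.

By Lemmas \ref{key} and \ref{drop}, the spaces $C_{s-1}(\cG_i)$ are mutually orthogonal subspaces of $\Harm_{s-1}$. Therefore
\begin{equation}\label{mid}
\sum_{i\geq1}c_{s-1}(\cG_i)\leq e.
\end{equation}
The choice of $\cG_0$ also gives $c_{s-1}(\cG_i)\leq\frac12\binom n{s-1}$ for $i\geq1$. Since $2^{-1/(s-1)}\leq1-\frac1{2s}$, Lemma \ref{KK} and (\ref{mid}) yield
\begin{equation}\label{top}
\sum_{i\geq1}c_s(\cG_i)\leq\Big(1-\frac1{2s}\Big)\frac ns\,e.
\end{equation}

For the remaining term put
\[
m_i:=\min\{|L\cap(L+k_0-k_i)|,\ k_i,\ n-k_i\},
\]
so that $1\leq m_i\leq s-1$. For every $m$ with $m_i\leq m\leq\min\{s-1,k_i,n-k_i\}$, Lemmas \ref{key}, \ref{drop} and \ref{rank}(i) give
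\begin{equation}\label{dm}
d_m(\cG_i)\leq2s\,t_m(\cG_i)\leq2s\,e_m(\cG_0).
\end{equation}

Suppose that $m_i=s-1$. Then $L$ is an arithmetic progression with common difference $|k_0-k_i|$, so this happens for at most two values of $i$. For these, (\ref{dm}) with $m=s-1$ gives $d_{s-2}(\cG_i)\leq2se$.

Suppose that $m_i\leq s-2$, and take $m:=\min\{s-2,k_i,n-k_i\}$. If $m=k_i$ or $m=n-k_i$, then $P_m$ restricts onto the space of all functions on $\cG_i$. So in every case $d_{s-2}(\cG_i)=d_m(\cG_i)$. By (\ref{dm}) and Lemma \ref{layer}(ii), $d_{s-2}(\cG_i)\leq2se/\gamma$.

Adding up,
\begin{equation}\label{low}
\sum_{i\geq1}d_{s-2}(\cG_i)\leq2s\Big(2+\frac r\gamma\Big)e\leq6se.
\end{equation}
The left-hand side is positive, so $e\geq1$. Combining (\ref{G0}), (\ref{mid}), (\ref{top}) and (\ref{low}), we obtain
\[
|\cF|\leq\binom ns-\Big(\frac n{2s^2}-6s-3\Big)e.
\]
For $n\geq100s^3$ the bracket is at least $n/(3s^2)$, and the theorem follows.
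\end{proof}

\begin{remark}
The degree drop in Lemma \ref{drop} uses both $|A\setminus B|\in L$ and $|B\setminus A|\in L$. The argument therefore does not apply to the one-sided condition of \cite{NP}.
\end{remark}

\section{Proof of Theorem \ref{modular}}\label{secmod}

In characteristic $p$, mutually orthogonal subspaces need not be independent, so (\ref{mid}) is not available. The following lemma takes its place. In this section all constants depend only on $s$, and $n$ is sufficiently large in terms of $s$.

\begin{lemma}\label{union}
Let $\cG_1,\ldots,\cG_r$ be distinct layers of $\cF$. Then
\[
\sum_{i=1}^r|\cG_i|\leq\dim\sum_{i=1}^rC_s(\cG_i)+O(n^{s-1}).
\]
\end{lemma}

\begin{proof}
Let $\cM$ be the union of these layers, and put $W:=\bigoplus_iN_s(\cG_i)\subset\F^{\cM}$. Since $r\leq s^2$, the codimension of $W$ is $O(n^{s-1})$. Let $u\in N_s(\cG_i)$ and $v\in N_s(\cG_j)$. On $\cG_i\times\cG_j$, the function $F(|A\setminus B|)$ is a monic polynomial of degree $s$ in $|A\cap B|$. Expanding it as in Lemma \ref{key} gives
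\[
F(0)\sum_{A\in\cM}u(A)v(A)=\sum_{A,B\in\cM}u(A)v(B)F(|A\setminus B|)=s!\,\langle\hat u_s,\hat v_s\rangle.
\]
So the standard bilinear form on $W$ factors through the map $u\mapsto\hat u_s$, whose image is $\sum_iC_s(\cG_i)$. This form is nondegenerate on $\F^\cM$. Its rank on $W$ is therefore at least $|\cM|-2\operatorname{codim}W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modular}]
By Lemma \ref{layer}(iii) it suffices to show that $|\cF|<\binom ns$ when $\cF$ has layers $\cG_0,\ldots,\cG_r$ with $r\geq1$. By Lemma \ref{drop}, $r+1\leq s^2$. Number the layers so that $c_{s-1}(\cG_0)$ is largest, and put
\[
e:=e_{s-1}(\cG_0),\qquad h:=\binom n{s-1},\qquad\cM:=\cF\setminus\cG_0.
\]

We first show that there is a constant $K$ with
\begin{equation}\label{Ke}
d_{s-1}(\cM)\leq Ke.
\end{equation}
For $1\leq m\leq s-1$, let $\cM_m$ consist of the $B\in\cM$ with $\min\{s-1,|B|,n-|B|\}=m$. These families partition $\cM$. Lemmas \ref{key}, \ref{drop}, \ref{rank}(ii) and \ref{layer}(ii) give
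\[
d_m(\cM_m)\leq K_m\,t_m(\cM_m)\leq K_m\,e_m(\cG_0)\leq K_m\,e.
\]
For $m\leq s-2$ the members of $\cM_m$ have size $m$ or $n-m$. On the members of either size, $P_m$ restricts onto all functions. So $d_{s-1}(\cM_m)\leq|\cM_m|\leq2d_m(\cM_m)$. Summing over $m$ proves (\ref{Ke}). In particular $e\geq1$.

Choose a constant $\varepsilon\in(0,1)$ with $s^2K(K\varepsilon)^{1/(s-1)}\leq1/4$.

\emph{Case 1: $e\leq\varepsilon h$.} For $i\geq1$, (\ref{Ke}) gives $c_{s-1}(\cG_i)\leq Ke\leq K\varepsilon h$. By Lemma \ref{KK},
\[
|\cG_i|=d_{s-1}(\cG_i)+c_s(\cG_i)\leq Ke+(K\varepsilon)^{1/(s-1)}\frac ns\,Ke.
\]
Hence $|\cM|\leq s^2Ke+\frac{n}{4s}e<\gamma e$. Lemma \ref{layer} gives $|\cG_0|\leq\binom ns-\gamma e$, so $|\cF|<\binom ns$.

\emph{Case 2: $e>\varepsilon h$.} Put
\[
C:=\sum_{i\geq1}C_{s-1}(\cG_i),\qquad\alpha:=\frac{\dim C}{h},\qquad\alpha_0:=\frac{c_{s-1}(\cG_0)}{h}.
\]
Then $\alpha_0\leq1-\varepsilon$. By Lemmas \ref{key} and \ref{drop}, $C$ is orthogonal to $C_{s-1}(\cG_0)$ in the nondegenerate space $E_{s-1}$. So $\alpha+\alpha_0\leq1$. The choice of $\cG_0$ gives $\alpha\leq r\alpha_0$, and hence $\alpha\leq r/(r+1)\leq1-s^{-2}$. Thus $\alpha$ and $\alpha_0$ are both at most the constant
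\[
\beta:=\max\{1-\varepsilon,\ 1-s^{-2}\}<1.
\]
Apply Lemma \ref{KK} to the pair $C_{s-1}(\cG_0)$, $C_s(\cG_0)$ and to the pair $C$, $\sum_{i\geq1}C_s(\cG_i)$. Together with Lemma \ref{union}, this gives
\[
|\cF|\leq\beta^{1/(s-1)}\frac ns(\alpha_0+\alpha)h+O(n^{s-1})\leq\beta^{1/(s-1)}\binom ns+O(n^{s-1}).
\]
The right-hand side is less than $\binom ns$ for large $n$. None of the constants depends on $p$ or $L$, so neither does the threshold.
\end{proof}

\section{Proof of Theorem \ref{two}}\label{sectwo}

\begin{proof}[Proof of Theorem \ref{two}]
For $n=3$ the bound is Sperner's theorem, so let $n\geq4$. By Lemmas \ref{layer}(iii) and \ref{drop}, we may assume that $\cF$ has exactly two layers $\cG_0$ and $\cG_1$. Put $a_i:=c_1(\cG_i)$. By (\ref{lead}) and Lemma \ref{layer}(i), $c_2(\cG_i)\leq\binom{a_i}2$. Hence
\[
|\cG_i|\leq1+a_i+\binom{a_i}{2}=1+\binom{a_i+1}2.
\]
Lemma \ref{key} applies to the two layers with $m=1$, in either order. The orthogonality gives $a_0+a_1\leq n-1$. Neither $\emptyset$ nor $[n]$ belongs to $\cF$, so $t_1(\cG_i)\geq1$ for both $i$. Therefore $a_0,a_1\leq n-2$. By convexity,
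\[
|\cF|\leq2+\binom{n-1}2+1\leq\binom n2.\qedhere
\]
\end{proof}

\begin{thebibliography}{DGLOZ25}

\bibitem[ABS91]{ABS}
N. Alon, L. Babai, H. Suzuki,
\emph{Multilinear polynomials and Frankl--Ray-Chaudhuri--Wilson type intersection theorems},
J. Combin. Theory Ser. A 58 (1991), 165--180.

\bibitem[BGK+24]{Barg}
A. Barg, A. Glazyrin, W.-J. Kao, C.-Y. Lai, P.-C. Tseng, W.-H. Yu,
\emph{On the size of maximal binary codes with 2, 3, and 4 distances},
Combinatorial Theory 4 (2024), no. 1, \#7.

\bibitem[DHY26]{DHY}
V. Djaljapayan, H. Huang, W.-H. Yu,
\emph{The maximum size of $3$-distance binary codes},
arXiv:2611.09675.

\bibitem[DGLOZ25]{DGLOZ}
Z. Dong, J. Gao, H. Liu, M. Ouyang, Q. Zhou,
\emph{Set families: restricted distances via restricted intersections},
arXiv:2504.12296.

\bibitem[Fra85]{Frankl}
P. Frankl,
\emph{Bounding the size of a family knowing the cardinality of differences},
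Studia Sci. Math. Hungar. 20 (1985), 33--36.

\bibitem[FW81]{FW}
P. Frankl, R. M. Wilson,
\emph{Intersection theorems with geometric consequences},
Combinatorica 1 (1981), 357--368.

\bibitem[GLX23]{GLX}
J. Gao, H. Liu, Z. Xu,
\emph{Stability through non-shadows},
Combinatorica 43 (2023), 1125--1137.

\bibitem[HR03]{HR}
G. Heged\H{u}s, L. R\'onyai,
\emph{Gr\"obner bases for complete uniform families},
J. Algebraic Combin. 17 (2003), 171--180.

\bibitem[Kee08]{Keevash}
P. Keevash,
\emph{Shadows and intersections: stability and new proofs},
Adv. Math. 218 (2008), 1685--1703.

\bibitem[LL09]{LL}
J. Liu, J. Liu,
\emph{Set systems with cross $\mathcal L$-intersection and $k$-wise $\mathcal L$-intersecting families},
Discrete Math. 309 (2009), 5920--5925.

\bibitem[Lov93]{Lovasz}
L. Lov\'asz,
\emph{Combinatorial problems and exercises}, 2nd ed.,
North-Holland, Amsterdam, 1993.

\bibitem[NP21]{NP}
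D. T. Nagy, B. Patk\'os,
\emph{On $L$-close Sperner systems},
Graphs Combin. 37 (2021), 789--796.

\bibitem[NS11]{NS}
H. Nozaki, S. Suda,
\emph{Bounds on $s$-distance sets with strength $t$},
SIAM J. Discrete Math. 25 (2011), 1699--1713.

\bibitem[RW75]{RW}
D. K. Ray-Chaudhuri, R. M. Wilson,
\emph{On $t$-designs},
Osaka J. Math. 12 (1975), 737--744.

\bibitem[Wil90]{Wilson}
R. M. Wilson,
\emph{A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets},
European J. Combin. 11 (1990), 609--615.

\bibitem[XXY20]{XXY}
Zhiqiang Xu, Zili Xu, W.-H. Yu,
\emph{Bounds on antipodal spherical designs with few angles},
arXiv preprint (2020).

\bibitem[XY22]{XY}
Zixiang Xu, C. H. Yip,
\emph{Sperner systems with restricted differences},
arXiv preprint (2022).

\end{thebibliography}
\end{document}
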